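# Linearization of elasticity models with general internal constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small-load Γ-limit of finite elasticity under an arbitrary smooth frame indifferent constraint. In contrast with incompressibility, a general constraint does not commute with linearization. For a clamped star-shaped body at small strains we identify the Γ-limit for almost every constraint, of any codimension. It is in general nonlocal and not quadratic. For a class of scalar constraints we also find the limit with no restriction on the strains. Up to second order, the only scalar constraints that linearize correctly on a clamped body are incompressibility and constant layer spacing. In two broad situations with a free boundary we justify the classical linear theory.

## 1. Introduction

A material that is much stiffer in some modes of deformation than in others is commonly described by an internal constraint: the deformation gradient $F$ must lie in a frame indifferent set $\mathcal K$. Standard examples, which may also be combined, are:

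- incompressibility, $\det F=1$;
- inextensible fibres, $|Fe|=1$;
- the Bell and Ericksen constraints, $\operatorname{tr}\sqrt{F^TF}=3$ and $|F|^2=3$;
- orthogonality of two material directions, $Fe_1\cdot Fe_2=0$;
- constant spacing of material layers, $|F^{-T}e|=1$.

Suppose that $\mathcal K=\{\Phi=0\}$ near the identity, with $\Phi(I+H)=AH+Q(H)+O(|H|^3)$, and let $q$ be the quadratic part of the stored energy $W$. Under loads of size $h$ one writes the deformation as $x+hv(x)$. The classical linear theory [Pi] replaces $h^{-2}\int_\Omega W(I+h\nabla v)$ by $\int_\Omega q(\nabla v)$, and the constraint by $A\nabla v=0$.

Without constraints, this was justified through Γ-convergence by Dal Maso, Negri and Percivale [DNP]; see also [ADD]. Mainini and Percivale [MP] treated incompressibility, using flows of solenoidal fields as recovery sequences. Independently, Jesenko and Schmidt [JS] covered incompressible materials on Lipschitz domains, including multiwell energies. To our knowledge, no such result is available for another internal constraint.

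We show that the classical theory is in general not the variational limit. Suppose that $x+hv+h^2w$ satisfies the constraint to second order, so that $A\nabla w+Q(\nabla v)=0$. Then
$$\int_\Omega\lambda\cdot Q(\nabla v)\,dx=0\tag{1.1}$$
for every *self-stress* $\lambda$, that is, every reaction field in equilibrium with zero loads. For incompressibility, (1.1) holds automatically because the determinant is a null Lagrangian. When (1.1) fails, the body must compensate with microstructure, whose energy has the same order $h^2$ as the linear elastic energy.

For example, take the constraint $Fe_1\cdot Fe_2=0$, a convex clamped body, and $q(H)=\mu|\operatorname{sym}H|^2+\kappa(\operatorname{tr}H)^2$ with $\kappa\ge0$. The small-strain Γ-limit is
$$\int_\Omega q(\nabla v)\,dx+\mu\int_{\mathbb R}\Big|\int_{\Omega\cap\{x_3=t\}}\partial_1v\cdot\partial_2v\,d\mathcal H^2\Big|\,dt,\qquad \partial_1v_2+\partial_2v_1=0.\tag{1.2}$$

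Condition (1.1) is a continuum version of the second-order stress test for frameworks [CW], applied to periodic lattices in [LK]. It also resembles the obstructions to linearization stability in relativity [FMM]. Here the task is to determine the energetic cost of violating it. The role of reaction stresses in formal linearization was examined by Hoger and Johnson [HJ]. A nonlocal limit of a different origin, due to rotations in traction problems, appears in [MPT]. We borrow the compactness arguments of [DNP, ADD, MP], Tartar's argument for quadratic forms [Ta], and the realization of laminates from [MS], which we iterate in the manner of Nash and Gromov.

### Plan of the paper

Section 2 contains the statements. Section 3 studies self-stresses, and Section 4 constructs deformations that satisfy the constraint exactly. The main results are proved in Section 5.

## 2. Main results

### Assumptions on the reference configuration

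Let $\Omega\subset\Omega'\subset\mathbb R^3$ be bounded connected Lipschitz open sets, and let $\Gamma=\partial\Omega\cap\partial\Omega'$. Let $W^{1,s}_\Gamma$ be the space of fields in $W^{1,s}(\Omega,\mathbb R^3)$ with zero trace on $\Gamma$. For $s=2$ and $s=p$, with $p$ as below, we assume that this is the space of restrictions of $W^{1,s}_0(\Omega',\mathbb R^3)$.

This covers $\Gamma=\partial\Omega$ and $\Gamma=\emptyset$ on every Lipschitz domain. It also covers a smooth $\Omega$ with $\Gamma$ the closure of a smooth subdomain of $\partial\Omega$, as in [MP]. In that case one pushes the boundary outward by $\varepsilon\operatorname{dist}(\cdot,\Gamma)$ and cuts off a Sobolev extension using Hardy's inequality.

### Assumptions on the elastic energy density

Fix $p\in(1,2]$ and put $g(t)=\min\{t^2,t^p\}$. The function $W:\mathbb R^{3\times3}\to[0,\infty]$ is Borel, frame indifferent, and $C^2$ near $I$, with
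$$W(I)=0,\qquad W(F)\ge c\,g(\operatorname{dist}(F,SO(3))).$$
Then $q(H):=\frac12D^2W(I)[H,H]$ satisfies $q(H)=q(\operatorname{sym}H)\ge c|\operatorname{sym}H|^2$.

### The internal constraint

The set $\mathcal K=SO(3)\mathcal K$ is Borel. Near $I$ it is the zero set of $\Phi(F)=\phi(\frac12(F^TF-I))$, where $\phi$ is smooth with values in $\mathbb R^m$, $\phi(0)=0$, and $D\phi(0)$ is onto. With $B=\frac12D^2\phi(0)$, the linear and quadratic parts of $\Phi(I+H)$ are
$$AH=D\phi(0)\operatorname{sym}H,\qquad Q(H)=\tfrac12A(H^TH)+B(\operatorname{sym}H).\tag{2.1}$$
If $m=1$, we write $AH=\sigma:H$ with $\sigma$ symmetric. Set
$$\Lambda=\{a\otimes n: A(a\otimes n)=0\},\qquad \mathcal S=\{\lambda\in\mathbb R^m: q+\lambda\cdot Q\ge0\text{ on }\Lambda\}.$$
The closed convex set $\mathcal S$ consists of the reactions under which the Legendre–Hadamard condition holds.

We call $\mathcal K$ **flexible** if:

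- **(F1)** for each $\xi\in\Lambda$ and $F$ near $I$ there is $\xi(F)$ of rank at most one with $D\Phi(F)\xi(F)=0$, and $\xi(F)\to\xi$ as $F\to I$;
- **(F2)** no $\lambda\ne0$ satisfies $\lambda\cdot Q\ge0$ on $\Lambda$.

We call $\mathcal K$ **locked** if, for some $\lambda$ and some unit vector $n_0$, the form $\lambda\cdot Q$ is nonnegative on $\Lambda$ and positive on every nonzero $a\otimes n_0\in\Lambda$.

For almost every $(A,B)$ the constraint is flexible or locked (Lemma 3.3).

### Rescaled energies and limit functionals

For $v\in L^1(\Omega,\mathbb R^3)$ and $0<h\le1$ define
$$\mathcal F_h(v)=\frac1{h^2}\int_\Omega W(I+h\nabla v)\,dx\quad\text{if }v\in W^{1,p}_\Gamma\text{ and }I+h\nabla v\in\mathcal K\text{ a.e.},$$
and $\mathcal F_h(v)=\infty$ otherwise. Let $\mathcal F_-$ and $\mathcal F_+$ be the lower and upper Γ-limits in $L^1$ as $h\to0$. On sequences of bounded energy, this convergence is equivalent to weak $W^{1,p}$ convergence (Lemma 5.1).

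Fix $\delta_h\to0$ with $\delta_h/h\to\infty$. The *small-strain* energy $\mathcal F_h^{s}(v)$ equals $\mathcal F_h(v)$ if $\operatorname{dist}(I+h\nabla v,SO(3))\le\delta_h$ a.e., and is $\infty$ otherwise.

The classical linearized functional is
$$\mathcal F(v)=\int_\Omega q(\nabla v)\,dx\quad\text{on }X=\{v\in W^{1,2}_\Gamma:A\nabla v=0\}.$$
It is extended by $\infty$ outside $X$, as are all limit functionals below. The space of self-stresses is
$$\Sigma=\Big\{\lambda\in L^\infty(\Omega,\mathbb R^m):\int_\Omega\lambda\cdot A\nabla w\,dx=0\ \ \forall w\in C_c^\infty(\Omega',\mathbb R^3)\Big\}.$$
By density, the defining identity holds for all $w\in W^{1,p}_\Gamma$. For $v\in X$ put
$$\mathcal D(v)=\sup_{\lambda\in\Sigma,\ |\lambda|\le1}\int_\Omega\lambda\cdot Q(\nabla v)\,dx,\qquad 
\mathcal R(v)=\sup_{\lambda\in\Sigma,\ \lambda\in\mathcal S\text{ a.e.}}\int_\Omega\lambda\cdot Q(\nabla v)\,dx.$$

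### Statement of the main results

**Theorem 2.1 (The obstruction).** *For every constraint there is $c>0$ such that*
$$\mathcal F_-\ge\mathcal F+c\,\mathcal D.$$
*If $\mathcal K$ is flexible, then also $\mathcal F_+\le\mathcal F+\mathcal R\le\mathcal F+C\mathcal D$. In that case the Γ-limit at $v\in X$ exists and equals $\mathcal F(v)$ if and only if (1.1) holds for all $\lambda\in\Sigma$.*

At unrestricted strains, the exact cost can involve $W$ and $\mathcal K$ far from the identity. We then use a global hypothesis.

- **(G)** We have $m=1$, $\det\sigma\ne0$, $p=2$, and $|W(F)-W(F')|\le C(1+|F|+|F'|)|F-F'|$. The function $\Phi$ extends to a $C^2$ function on $\mathbb R^{3\times3}$ with bounded Hessian and zero set $\mathcal K$. There are rank-one matrices $\xi_\pm$ with $\pm D^2\Phi(F)[\xi_\pm,\xi_\pm]\ge c>0$ for all $F$.

An example is $W=\operatorname{dist}^2(\cdot,SO(3))$ with $\sigma:(F^TF-I)=0$, where $\sigma$ is invertible and indefinite.

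Let $\mathscr H(O)$ be the completion of $C_c^\infty(O,\mathbb R^3)$ in the norm $\|\nabla z\|_2$, and let $N(H)=\Phi(I+H)-AH$. Under (G), define
$$\tau(t)=\inf\Big\{\int_{\mathbb R^3}W(I+\nabla z):\ z\in\mathscr H(\mathbb R^3),\ I+\nabla z\in\mathcal K\text{ a.e.},\ \int_{\mathbb R^3}N(\nabla z)=-t\Big\}.$$
By scaling, $\tau$ is positively one-homogeneous. It is therefore determined by two material constants $\tau(\pm1)$.

**Theorem 2.2 (The Γ-limit for a clamped body).** *Let $\Gamma=\partial\Omega$.*

*(a) Let $\overline\Omega\subset t\Omega$ for all $t>1$, and let $\mathcal K$ be flexible or locked, of any codimension. Then $\mathcal F_h^s$ Γ-converges to $\mathcal F+\mathcal R$. In the locked case this functional is finite only at $v=0$.*

*(b) Under (G), $\mathcal F_h$ Γ-converges to the functional*
$$\mathcal F(v)+\tau\Big(\int_\Omega Q(\nabla v)\,dx\Big),$$
*which is finite on $X$.*

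**Theorem 2.3 (Validity of the linear theory).** *The energies $\mathcal F_h$ Γ-converge to $\mathcal F$ in each of the following cases.*

*(i) $m=1$, $\det\sigma\ne0$ and $\Gamma\ne\partial\Omega$. This includes every isotropic scalar constraint.*

*(ii) $\Omega$ is convex, $\Gamma=\emptyset$, $\Phi$ is real analytic, and $a\mapsto A(a\otimes n)$ is onto for some $n$. The last condition always holds if $m\le2$.*

Case (ii) includes incompressible materials with a family of inextensible fibres.

Assume now $\mathcal H^2(\Gamma)>0$. For $f\in L^3(\Omega,\mathbb R^3)$, let $\mathcal L(v)=\int_\Omega f\cdot v$. By Korn's inequality, $\mathcal F-\mathcal L$ has a unique minimizer $v_f$.

**Corollary 2.4.** *If $\mathcal D(v_f)>0$, then*
$$\liminf_{h\to0}\ \inf(\mathcal F_h-\mathcal L)>\min(\mathcal F-\mathcal L).\tag{2.2}$$
*Unless $\mathcal D\equiv0$ on $X$, this happens for an open dense set of loads. In Theorems 2.2 and 2.3(i), the infima of the loaded energies converge to the minimum of the loaded Γ-limit. Almost minimizers converge, along subsequences, weakly in $W^{1,p}$ to its minimizers.*

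**Corollary 2.5.** *Let $m=1$ and $\Gamma=\partial\Omega$. Then (2.2) holds for an open dense set of loads, unless $\mathcal K$ has second-order contact at $I$ with*
$$\{\det F=1\}\qquad\text{or with}\qquad\{|F^{-T}e|=1\}\ \text{ for some unit vector }e.$$
*For these two constraints, $\mathcal F$ is the Γ-limit.*

**Remark 2.6 (Examples).** If $\Phi$ is affine in $F^TF$, then (F1) holds with $\xi(F)=F^{-T}\xi$. For $\Phi=Fe_1\cdot Fe_2$ we have $Q(a\otimes n)=|a|^2n_1n_2$, and $e_3\otimes(e_1\pm e_2)\in\Lambda$. This constraint is therefore flexible. With $q$ as in (1.2), these two matrices and the bound $q(a\otimes n)\ge\frac\mu2|a|^2|n|^2$ give $\mathcal S=[-\mu,\mu]$. On a convex clamped body the self-stresses are the bounded functions of $x_3$, which yields (1.2).

For the fibre, Bell and Ericksen constraints, $Q$ is a positive multiple of $|He|^2$, $|H-H^T|^2$ and $|H|^2$, respectively. They are locked, as is every system containing one of them. Their rigidity under full clamping can also be seen directly by convexity.

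**Remark 2.7 (Scope).** Some nondegeneracy is necessary in Theorem 2.2(a). The constraints $\det F=1$ and $\det F=1+|F^TF-I|^4$ have the same $A$ and $Q$. The first has small-strain limit $\mathcal F$. For the second, integrating the determinant shows that the identity is the only clamped Lipschitz deformation.

We do not identify the limit at unrestricted strains for all constraints. For inextensible fibres with a partly clamped boundary, for instance, we obtain only the lower bound of Theorem 2.1.

## 3. Preliminary results on self-stresses

**Lemma 3.1.** *Let $\mathcal K$ be flexible. Then $\mathcal S$ is compact. Put $\psi(Z)=\max_{\lambda\in\mathcal S}\lambda\cdot Z$. For each $Z\in\mathbb R^m$ there are $\xi_0,\dots,\xi_m\in\Lambda$ with*
$$Z+\sum_iQ(\xi_i)=0,\qquad\sum_iq(\xi_i)\le\psi(Z).\tag{3.1}$$
*Moreover, for $v\in X$,*
$$\mathcal R(v)=\inf_{w\in C_c^\infty(\Omega')}\int_\Omega\psi(A\nabla w+Q(\nabla v))\,dx.\tag{3.2}$$

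*Proof.* Normalizing an unbounded sequence in $\mathcal S$ would contradict (F2). Since $q(\xi)\ge c|\xi|^2$ on $\Lambda$, the set
$$P=\operatorname{conv}\{-Q(\xi):\xi\in\Lambda,\ q(\xi)\le1\}$$
is compact. It contains $0$ and its polar is $\mathcal S$, so $P=\{\psi\le1\}$. Carathéodory's theorem and homogeneity give (3.1).

The inequality $\le$ in (3.2) is immediate. For the converse, consider
$$\pi(Z)=\inf_w\int_\Omega\psi(Z+A\nabla w)\qquad\text{on }L^1(\Omega,\mathbb R^m).$$
This functional is sublinear, and $0\le\pi\le C\|\cdot\|_1$. By Hahn–Banach there is $\lambda\in L^\infty$ with $\int\lambda\cdot Z\le\pi(Z)$ for all $Z$, with equality at $Z=Q(\nabla v)$. Since $\pi(\pm A\nabla w)=0$, we have $\lambda\in\Sigma$. Since $\pi(Z)\le\int\psi(Z)$, we have $\lambda\in\mathcal S$ a.e. ∎

**Lemma 3.2.** *Let $\Gamma=\partial\Omega$.*

*(i) If $\lambda\in C(\overline\Omega,\mathcal S)$, $z_h\rightharpoonup0$ in $H^1_0$ and $A\nabla z_h\to0$ in $L^2$, then*
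$$\liminf_{h\to0}\int_\Omega(q+\lambda\cdot Q)(\nabla z_h)\ge0.$$

*(ii) If $\mathcal K$ is locked, then $\mathcal R=\infty$ on $X\setminus\{0\}$.*

*Proof.* For any real quadratic form $\Psi$ and $z\in H^1(\mathbb R^3,\mathbb R^3)$, Plancherel's theorem gives
$$\int\Psi(\nabla z)\,dx=\int\big[\Psi(\operatorname{Re}\hat z(n)\otimes n)+\Psi(\operatorname{Im}\hat z(n)\otimes n)\big]\,dn.\tag{3.3}$$

(i) For constant $\lambda\in\mathcal S$ and $\varepsilon>0$, compactness gives
$$(q+\lambda\cdot Q)(\xi)\ge-\varepsilon|\xi|^2-C_\varepsilon|A\xi|^2$$
on rank-one matrices. The claim then follows from (3.3).

For general $\lambda$, choose finitely many smooth $\zeta_i$ with $\sum\zeta_i^2=1$ on $\overline\Omega$, such that $\lambda$ oscillates by less than $\varepsilon$ on each support. Apply the constant case to $\zeta_iz_h$, noting that $\nabla(\zeta_iz_h)-\zeta_i\nabla z_h\to0$ in $L^2$. Sum over $i$ and let $\varepsilon\to0$.

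(ii) Take $\lambda,n_0$ as in the definition. By compactness, the strict positivity persists for $n$ in an open cone around $n_0$. If $v\in X\setminus\{0\}$ is extended by zero, then $\hat v$ is analytic and cannot vanish on that cone. Both matrices in (3.3) belong to $\Lambda$, so $\int\lambda\cdot Q(\nabla v)>0$. Finally, $t\lambda$ is a self-stress with values in $\mathcal S$ for every $t>0$. ∎

**Lemma 3.3.** *For almost every $(A,B)$, the constraint is flexible or locked.*

*Proof.* The map $(A,\xi)\mapsto A\xi$, with $\xi$ in the manifold of rank-one matrices, is a submersion because $\operatorname{sym}\xi\ne0$. By parametric transversality, $0$ is a regular value of $\xi\mapsto A\xi$ for almost every $A$. The implicit function theorem then gives (F1).

Let $P=\operatorname{conv}\{Q(\xi):\xi\in\Lambda,\ |\operatorname{sym}\xi|=1\}$. Adding $b|\cdot|^2$ to $B$, with $b\in\mathbb R^m$, translates $P$ by $b$. Hence $0\notin\partial P$ for almost every $B$. If $0\in\operatorname{int}P$, then (F2) holds. If $0\notin P$, separation shows that $\mathcal K$ is locked. ∎

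**Lemma 3.4.** *Let $m=1$ and $\Gamma=\partial\Omega$, and suppose that $\int_\Omega Q(\nabla v)=0$ for all $v\in X$. Then $\mathcal K$ has second-order contact at $I$ with one of the sets in Corollary 2.5.*

*Proof.* For $b\in\mathbb R^3$ and $u\in C_c^\infty(\Omega)$, the field $b\times\sigma\nabla u$ belongs to $X$. Take $u=k^{-2}\zeta(x)\cos(kn\cdot x)$ and let $k\to\infty$. This gives
$$Q(a\otimes n)=0\quad\text{whenever }\sigma n\ne0\text{ and }a\cdot\sigma n=0.\tag{3.4}$$
We write $a\odot n=\operatorname{sym}(a\otimes n)$.

*Case 1: $\operatorname{rank}\sigma\ge2$.* If $\sigma n=0$, choose $n'\perp\sigma a$ with $\sigma n'\ne0$. Apply (3.4) to $n+tn'$ and let $t\to0$. Thus $Q=0$ on all of $\Lambda$. In an eigenbasis of $\sigma$, (2.1) gives
$$0=Q(e_i\otimes e_j)-Q(e_j\otimes e_i)=\tfrac12(\sigma_{jj}-\sigma_{ii})\qquad(i\ne j).$$
After normalizing $\Phi$, we therefore have $\sigma=I$.

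Let $Q_0$ be the quadratic part of $\det F-1$, which also vanishes on $\Lambda$. By (2.1), $(Q-Q_0)(H)=\beta(\operatorname{sym}H)$ for a quadratic form $\beta$. In any orthonormal basis, $\beta$ vanishes on the matrices $(e_i+e_j)\odot(e_i-e_j)$. These span three distinct lines in the plane of traceless diagonal matrices, so $\beta$ vanishes on that plane. Hence $Q=Q_0$ on $\ker A$, which is second-order contact.

*Case 2: $\sigma=e\otimes e$ after normalization.* The function $\frac12(1-|F^{-T}e|^2)$ has linear part $A$ and vanishes at $I+ta\otimes n$ for $a\perp e$ and small $t$. Let $Q_0$ be its quadratic part, and define $\beta$ as before. By (3.4) and continuity, $\beta(a\odot n)=0$ for all $a\perp e$ and all $n$.

Thus $\beta(a\odot e)=0$. Also, $\beta$ vanishes on the indefinite symmetric matrices on $e^\perp$, and hence on all symmetric matrices on $e^\perp$. Finally, for $a,b,c\perp e$, the mixed term $\beta(a\odot e,b\odot c)$ is skew in $(a,b)$ and symmetric in $(b,c)$, so it vanishes. Again $Q=Q_0$ on $\ker A$. ∎

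## 4. Approximation results

A laminate of finite order is a probability measure obtained from a Dirac mass by finitely many barycentre-preserving splittings along rank-one segments. We use [MS, Lemma 3.2] in the following form.

Let $\sum\theta_j\delta_{F_j}$ be such a laminate with barycentre $F$, let $O$ be bounded and open, and let $\eta>0$ be small. Then there is a piecewise affine $\varphi\in W^{1,\infty}_0(O,\mathbb R^3)$ with $|\varphi|<\eta$ such that, for each $j$, $|F+\nabla\varphi-F_j|<\eta$ on a set of measure $\theta_j|O|$. Countably many affine pieces are allowed.

**Lemma 4.1.** *Let $\mathcal K$ be flexible, and put $s(F)=(|F-I|^2+|\Phi(F)|)^{1/2}$. There are $r,C>0$ and a continuous function $\omega$ with $\omega(0)=0$ such that the following holds. For $|F-I|\le r$ and every bounded open $O$, there is $\varphi\in W^{1,\infty}_0(O,\mathbb R^3)$, arbitrarily small in $L^\infty$, with*
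$$F+\nabla\varphi\in\mathcal K\ \text{ a.e.},\qquad|\nabla\varphi|\le C|\Phi(F)|^{1/2},$$
$$\frac1{|O|}\int_OW(F+\nabla\varphi)\le V(F):=q(F-I)+\psi(\Phi(F))+\omega(s(F))\,s(F)^2.$$

*Proof.* **Step 1.** We claim that there is $C_0$ with the following property. For each $\varepsilon\in(0,1)$ there is $r_\varepsilon>0$ such that, if $|F-I|<r_\varepsilon$, some arbitrarily small piecewise affine $\varphi\in W^{1,\infty}_0(O)$ satisfies
$$|\nabla\varphi|\le C_0|\Phi(F)|^{1/2},\qquad|\Phi(F+\nabla\varphi)|\le\varepsilon|\Phi(F)|,$$
$$\frac1{|O|}\int_Oq(\nabla\varphi)\le\psi(\Phi(F))+\varepsilon|\Phi(F)|.$$

If $\Phi(F)=0$, take $\varphi=0$. Otherwise let $t=|\Phi(F)|^{1/2}$. Fix a finite $\eta$-net of the unit sphere of $\mathbb R^m$, and for each of its points fix a family as in (3.1). These families are bounded independently of $\eta$. Choose $Z$ in the net within $\eta$ of $\Phi(F)/t^2$.

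Start from $\delta_F$. For $i=0,\dots,m$ in turn, split each atom $F'$ equally into $F'\pm t\xi_i(F')$. The final atoms are
$$F''=F+t\Big(\sum_i\pm\xi_i+o(1)\Big),$$
with all choices of signs equally weighted. Here $o(1)$ refers to $F\to I$, and it is uniform because the net is finite.

By (F1), the first-order change of $\Phi$ vanishes at every splitting. Hence
$$\Phi(F'')=\Phi(F)+t^2\sum_iQ(\xi_i)+o(t^2),\qquad|\Phi(F'')|\le(\eta+o(1))\,t^2.$$
The mean of $q(F''-F)$ is $t^2(\sum_i q(\xi_i)+o(1))\le t^2(\psi(Z)+o(1))$. Choosing $\eta$ small, then $r_\varepsilon$ small, and realizing the laminate proves the claim.

**Step 2.** Apply Step 1 with $\varepsilon=\frac14$, and repeat on every affine piece. The $j$-th gradient increment is at most $C_02^{-j}|\Phi(F)|^{1/2}$. If $r$ is small, all gradients therefore stay within $r_{1/4}$ of $I$. The iteration converges in $W^{1,\infty}$ to an exact solution with $|\nabla\varphi|\le2C_0|\Phi(F)|^{1/2}$. Its mean energy is at most $Cs(F)^2$.

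**Step 3.** Given $\varepsilon$, for $F$ close enough to $I$ first apply Step 1 with this $\varepsilon$, obtaining $\varphi_1$. Then apply Step 2 on each affine piece, obtaining $\varphi_2$ with $|\nabla\varphi_2|^2\le C\varepsilon|\Phi(F)|$.

The gradient of $\varphi_1$ has zero mean on $O$, and that of $\varphi_2$ has zero mean on each piece. The mixed terms therefore vanish, and
$$\frac1{|O|}\int_Oq(F-I+\nabla\varphi_1+\nabla\varphi_2)\le q(F-I)+\psi(\Phi(F))+C\varepsilon|\Phi(F)|.$$
Replacing $q$ by $W(I+\cdot)$ on the left costs $o(s(F)^2)$. Together with Step 2, this gives $\omega$. ∎

Under (G), both $\Psi=W(I+\cdot)$ and $\Psi=N$ satisfy
$$|\Psi(H+H')-\Psi(H)|\le C(|H|+|H'|)\,|H'|.\tag{4.1}$$
We call a family of functions *negligible* if it can be written as $\alpha_h+\beta_h$ with $\|\alpha_h\|_1=o(h^2)$ and $\|\beta_h\|_2=o(h)$.

**Lemma 4.2.** *Assume (G), and let $O=\mathbb R^3$ or $O=\Omega$.*

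*(i) If $z\in\mathscr H(O)$ and $\Phi(I+\nabla z)\in L^1$, there is $z'\in\mathscr H(O)$ with $I+\nabla z'\in\mathcal K$ a.e. and*
$$\|\nabla z'-\nabla z\|_2^2\le C\|\Phi(I+\nabla z)\|_1.$$

*(ii) Let $z_h\in\mathscr H(O)$, with $\|\nabla z_h\|_2\le Ch$ and $\Phi(I+\nabla z_h)$ negligible. If $O=\Omega$, assume also $\int_\Omega N(\nabla z_h)=o(h^2)$. Then there are $z_h'\in\mathscr H(O)$ with $I+\nabla z_h'\in\mathcal K$ a.e. and $\|\nabla z_h'-\nabla z_h\|_2=o(h)$.*

*Proof.* (i) We may assume $\|\Phi(I+\nabla z)\|_1>0$. Using a locally finite partition of unity, approximate $z$ by a piecewise affine map with gradient error arbitrarily small in $L^1\cap L^2$. By (4.1), it suffices to treat such a map.

Consider a piece on which $F=I+\nabla z$ has $\Phi(F)<0$. The uniformly convex function $t\mapsto\Phi(F+t\xi_+)$ has a zero on each side of $0$. By uniform convexity, the corresponding laminate with barycentre $F$ has variance at most $C|\Phi(F)|$. If $\Phi(F)>0$, use $\xi_-$ instead.

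Realizing these laminates reduces $|\Phi|$ by a factor of at least $4$ almost everywhere. The squared $L^2$ norm of the gradient change is at most $C\|\Phi(I+\nabla z)\|_1$. The iteration thus converges in $\mathscr H(O)$ to the required $z'$.

(ii) Write $\Phi(I+\nabla z_h)=\alpha_h+\beta_h$. If $O=\Omega$, then $\int\Phi(I+\nabla z_h)=\int N(\nabla z_h)=o(h^2)$, so we may move the mean of $\beta_h$ into $\alpha_h$.

Since $A\nabla w=\operatorname{div}(\sigma w)$, we can solve $A\nabla w_h=-\beta_h$ in $\mathscr H(O)$ with $\|\nabla w_h\|_2=o(h)$. By (4.1), $\|\Phi(I+\nabla z_h+\nabla w_h)\|_1=o(h^2)$. Now apply (i). ∎

**Lemma 4.3.** *In both cases of Theorem 2.3, there is an $H^1$-dense set of $v\in X$ that are $C^1(\overline\Omega)$ limits of fields $v_h\in W^{1,2}_\Gamma$ with $I+h\nabla v_h\in\mathcal K$.*

*Proof.* **Case (i).** The Bogovskii operator $\mathcal B$ of $\Omega'$ is a right inverse of the divergence on functions of zero mean. It is bounded from $L^2$ to $H^1_0$ and from $W^{1,4}_0$ to $W^{2,4}_0$, and it preserves $C_c^\infty$ [Ga, Section III.3].

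Extend $v\in X$ to $H^1_0(\Omega')$, and approximate it by $u_k\in C_c^\infty(\Omega')$. Approximate $A\nabla v$ in $L^2$ by $\gamma_k\in C_c^\infty(\Omega'\setminus\overline\Omega)$ of zero mean. The fields $u_k+\sigma^{-1}\mathcal B(\gamma_k-A\nabla u_k)$ converge to $v$, and their restrictions belong to $X$. We may therefore take $v\in C_c^\infty(\Omega')$.

Fix $\rho\in C_c^\infty(\Omega'\setminus\overline\Omega)$ with integral $1$, and put $\Pi\gamma=\gamma-\rho\int\gamma$. For $\gamma\in W^{1,4}_0(\Omega')$ of zero mean, consider the equation
$$\Pi\,\Phi\big(I+h\nabla v+\nabla(\sigma^{-1}\mathcal B\gamma)\big)-hA\nabla v=0.$$
Since $W^{1,4}\subset L^\infty$, the left side is a $C^1$ map of $(h,\gamma)$ near the origin, with values in the same space as $\gamma$. At the origin, its derivative in $h$ is zero and its derivative in $\gamma$ is the identity. The implicit function theorem gives a solution $\gamma_h=o(h)$.

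As $\rho=A\nabla v=0$ in $\Omega$, the fields $v_h=v+h^{-1}\sigma^{-1}\mathcal B\gamma_h$ have the required properties.

**Case (ii).** By dilation and mollification, smooth solutions of $A\nabla v=0$ on convex neighbourhoods of $\overline\Omega$ are dense in $X$. On a convex open set, sums of exponential-polynomial solutions of a constant coefficient system are dense in its smooth solutions [Hö, Theorem 7.6.14]. Taking real parts, we may assume that $v$ is entire.

Choose coordinates with $n=e_1$, and a linear map $T:\mathbb R^m\to\mathbb R^3$ with $A(T\eta\otimes e_1)=\eta$. For small $P\in\mathbb C^{3\times3}$ and $Z\in\mathbb C^{m\times2}$, the equation $\Phi(I+P+T(\eta\,|\,Z))=0$ has a holomorphic solution $\eta=\Theta(P,Z)$. It satisfies $\Theta(0,0)=0$ and $D_P\Theta(0,0)=-A$. Consider the Cauchy problem
$$\partial_1u=\Theta\big(h(\nabla v)(Lx),(\partial_2u\,|\,\partial_3u)\big),\qquad u|_{x_1=0}=0.$$

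For any $L$ and complex $|h|<h_0(L)$, the right side is holomorphic on a fixed polydisc in $(x,Z)$ and bounded there by a fixed constant. The majorant proof of the Cauchy–Kovalevskaya theorem gives a solution on a ball $B_{r_0}$ independent of $L$ and $h$. The solution is holomorphic in $h$ and real for real arguments. Choose $L$ with $\overline\Omega\subset B_{Lr_0}$.

At $h=0$ the solution is zero. Since $A\nabla v=0$, its $h$-derivative at $0$ solves a homogeneous linear analytic Cauchy problem, and so also vanishes. Thus $u=O(h^2)$ in $C^1_{\rm loc}$, and we take $v_h(x)=v(x)+h^{-1}L\,Tu(x/L)$. ∎

## 5. Proof of the main results

We use geometric rigidity [FJM] in the forms given in [ADD, CDM]. Let $G=g$, or $G(t)=t^s$ with $1<s<\infty$. For every Sobolev map $y$ there is $R\in SO(3)$ with
$$\int_\Omega G(|\nabla y-R|)\le C\int_\Omega G(\operatorname{dist}(\nabla y,SO(3))).\tag{5.1}$$
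The following consequence is essentially contained in [ADD].

**Lemma 5.1.** *For $v\in W^{1,p}(\Omega,\mathbb R^3)$ and $h\le1$,*
$$\int_\Omega g(h|\nabla v|)\le C\int_\Omega g(\operatorname{dist}(I+h\nabla v,SO(3)))+Ch^2\|v\|_1^2.$$
*In particular, $\|\nabla v\|_p^p\le C(1+\mathcal F_h(v)+\|v\|_1^2)$. The terms containing $\|v\|_1$ can be omitted if $v\in W^{1,p}_\Gamma$ and $\mathcal H^2(\Gamma)>0$.*

*Proof.* Let $J$ be the integral on the right, and take $R$ from (5.1). It suffices to bound $|R-I|^2$, and we may assume $J\le1$. Poincaré's inequality gives $b\in\mathbb R^3$ with
$$\|hv-(R-I)x-b\|_{W^{1,1}}\le C\sqrt J.$$
Hence $|R-I|\le C(\sqrt J+h\|v\|_1)$.

In the last case of the statement, use the trace inequality and the bound $\int_\Gamma|(R-I)x+b|\ge c|R-I|$. This bound follows by compactness, since all limits of $(R-I)/|R-I|$ have rank two. The $L^p$ estimate follows from $g(ht)\ge h^2g(t)$. ∎

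### Proof of Theorem 2.1

**Step 1 (compactness).** Let $v_h\to v$ in $L^1$ with bounded energy. Put $H_h=\nabla v_h$, and let $\chi_h$ be the indicator of $\{|H_h|\le h^{-1/2}\}$. By Lemma 5.1,
$$\int g(h|H_h|)\le Ch^2,\qquad v_h\rightharpoonup v\text{ in }W^{1,p},\qquad\chi_h\to1\text{ in measure}.$$
The sequence $\chi_hH_h$ is bounded in $L^2$ and $(1-\chi_h)H_h\to0$ in $L^1$. Hence $\chi_hH_h\rightharpoonup\nabla v$ in $L^2$.

For all $F\in\mathcal K$,
$$|A(F-I)|\le Cg(|F-I|).\tag{5.2}$$
Near $I$ this follows from Taylor's formula, and elsewhere it is trivial. Thus $\|AH_h\|_1\le Ch$, so $v\in X$.

Expanding $W$ where $\chi_h=1$ gives $\mathcal F_h(v_h)=\mathcal F(v)+e_h+o(1)$, with
$$e_h=\int q(\chi_hH_h-\nabla v)+h^{-2}\int(1-\chi_h)W(I+hH_h).$$

**Step 2 (the excess energy controls the full gradient).** We claim that
$$d_h:=\int|\chi_hH_h-\nabla v|^2+h^{-2}\int(1-\chi_h)g(h|H_h|)\le Ce_h+o(1),\tag{5.3}$$
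with $C$ independent of $v$ and of the sequence. Take $u\in C^\infty(\overline\Omega,\mathbb R^3)$, and put $Z_h=H_h-\nabla u$ and $\eta=\|u-v\|_{H^1}^2$. For small $h$ we have $|Z_h|\ge|H_h|/2$ where $\chi_h=0$. Therefore
$$d_h\le Ch^{-2}\int g(h|Z_h|)+C\eta+o(1).$$

We now apply Lemma 5.1 to $v_h-u$. Where $\chi_h=1$,
$$h^{-2}\operatorname{dist}^2(I+hZ_h,SO(3))\le Cq(Z_h)+Ch^2|Z_h|^4\le Cq(Z_h)+Ch|Z_h|^2.$$
Where $\chi_h=0$,
$$g(\operatorname{dist}(I+hZ_h,SO(3)))\le CW(I+hH_h)+Ch^2|\nabla u|^2.$$
Consequently $d_h\le Ce_h+C\eta+o(1)$. Letting $\eta\to0$ proves (5.3).

**Step 3 (liminf).** Let $\lambda\in\Sigma$ with $|\lambda|\le1$. Where $\chi_h=1$, the constraint gives $h^{-1}AH_h=-Q(H_h)+O(h^{1/2}|H_h|^2)$. Where $\chi_h=0$, we use (5.2). Since $\int\lambda\cdot AH_h=0$, we obtain
$$\int\lambda\cdot Q(\chi_hH_h)\le Cd_h+o(1).$$
By weak convergence, the left side equals
$$\int\lambda\cdot Q(\nabla v)+\int\lambda\cdot Q(\chi_hH_h-\nabla v)+o(1).$$
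Hence $\int\lambda\cdot Q(\nabla v)\le C\liminf e_h$. Taking the supremum over $\lambda$ proves the lower bound.

**Step 4 (limsup).** Let $\mathcal K$ be flexible, $v\in X$ and $w\in C_c^\infty(\Omega',\mathbb R^3)$. Extend $v$ to $H^1_0(\Omega')$. Lipschitz truncation [FJM, DMS] provides $v^M\in W^{1,\infty}_0(\Omega')$ with
$$|\nabla v^M|\le M,\qquad M^2\,|\{v^M\ne v\}|\to0\quad\text{as }M\to\infty.$$
Take $M=r/(4h)$, with $r$ from Lemma 4.1, and set $u_h=hv^M+h^2w$. Then $|\nabla u_h|\le r/2$ for small $h$.

On $\Omega\cap\{v^M=v\}$, the identity $A\nabla v=0$ gives
$$s(I+\nabla u_h)^2\le Ch^2(1+|\nabla v|^2).$$
The rest of $\Omega$ has measure $o(h^2)$, and $V$ is bounded. By dominated convergence,
$$h^{-2}\int_\Omega V(I+\nabla u_h)\to\int_\Omega\big[q(\nabla v)+\psi(A\nabla w+Q(\nabla v))\big].$$

For each $h$, replace $u_h$ by a piecewise affine map with compact support in $\Omega'$ and gradient bounded by $r$. To do so, truncate its components near zero, mollify, and interpolate. Since $V$ is continuous, we can keep both the uniform error and the change in $\int V$ below $h^3$.

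Apply Lemma 4.1 on the intersection of each affine piece with $\Omega$, with uniform error below $h^3$. After division by $h$, we obtain admissible displacements converging to $v$. Minimizing over $w$ and using (3.2) gives $\mathcal F_+(v)\le\mathcal F(v)+\mathcal R(v)$. Finally, $\mathcal R\le C\mathcal D$ because $\mathcal S$ is bounded. ∎

### Proof of Theorem 2.2(a)

**Step 1 (liminf).** Let $v_h\to v$ with $\mathcal F_h^s(v_h)$ bounded. Since $\nabla v_h$ has zero mean, (5.1) gives
$$\int|h\nabla v_h|^k\le C\delta_h^{k-2}h^2,\qquad k=2,3,4.$$
Thus $v_h\rightharpoonup v\in X$ in $H^1_0$, and $h\int|\nabla v_h|^3\to0$. Moreover, (5.2) gives $\|A\nabla v_h\|_2\le C\delta_h$.

Whenever $I+hH\in\mathcal K$,
$$|h^{-1}AH+Q(H)|\le Ch|H|^3,\qquad h^{-2}W(I+hH)\ge q(H)-\varepsilon|H|^2-C_\varepsilon h|H|^3.$$
Hence, for every $\lambda\in\Sigma$,
$$\mathcal F_h^s(v_h)\ge\int(q+\lambda\cdot Q)(\nabla v_h)-o(1).$$
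If also $\lambda\in C(\overline\Omega,\mathcal S)$, we apply Lemma 3.2(i) to $v_h-v$ and obtain
$$\liminf_{h\to0}\mathcal F_h^s(v_h)\ge\mathcal F(v)+\int\lambda\cdot Q(\nabla v).$$

For a general $\mathcal S$-valued self-stress, mollify $\lambda(\cdot/t)$ with $t>1$. This gives smooth $\mathcal S$-valued self-stresses on $\overline\Omega$. A sequence of them converges to $\lambda$ boundedly and a.e. The lower bound $\mathcal F+\mathcal R$ follows.

**Step 2 (limsup).** In the locked case, Lemma 3.2(ii) leaves only $v=0$, for which we take $v_h=0$.

In the flexible case, $\mathcal F+\mathcal R$ is continuous on $X$ in the $H^1$ norm. Dilation and mollification show that $X\cap C_c^\infty(\Omega)$ is dense in $X$. Since upper Γ-limits are lower semicontinuous, it suffices to consider such $v$.

Repeat Step 4 above without truncation, taking the interpolation error in the gradient below $h^2$. Then $s(I+\nabla u_h)\le Ch$ everywhere. The final deformation gradients lie within $Ch$ of $I$, and $Ch\le\delta_h$ for small $h$. ∎

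### Proof of Theorem 2.2(b)

Let $Z_h\rightharpoonup0$ in $L^2(\Omega)$ and $v\in X$. For $(\Psi,\Psi_2)=(W(I+\cdot),q)$ or $(N,Q)$, we have
$$\int_\Omega\Psi(hZ_h+h\nabla v)=\int_\Omega\Psi(hZ_h)+h^2\int_\Omega\Psi_2(\nabla v)+o(h^2).\tag{5.4}$$
To see this, use Taylor's formula where $|Z_h|+|\nabla v|\le h^{-1/2}$, and (4.1) on the complement, whose measure tends to zero. Moreover,
$$\Phi(I+hZ_h+h\nabla v)-\Phi(I+hZ_h)\quad\text{is negligible}.\tag{5.5}$$
Indeed, since $A\nabla v=0$, this difference is bounded by $Ch^2(|Z_h|+|\nabla v|)|\nabla v|$. Its $L^2$ norm on $\{|\nabla v|\le h^{-1/2}\}$ is $O(h^{3/2})$, and its $L^1$ norm elsewhere is $o(h^2)$.

Put $t=\int_\Omega Q(\nabla v)$.

**Step 1 (liminf).** Let $v_h\to v$ with bounded energy. Then $v\in X$ and $v_h\rightharpoonup v$ in $H^1_0$. Extend $z_h=h(v_h-v)$ by zero. By (5.5), $\Phi(I+\nabla z_h)$ is negligible, so Lemma 4.2(ii) gives exact solutions $z_h'$ on $\mathbb R^3$.

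We have $\int N(h\nabla v_h)=-h\int A\nabla v_h=0$. Thus (4.1) and (5.4) give
$$\int N(\nabla z_h')=-h^2(t+o(1)),\qquad\int W(I+\nabla z_h')=h^2\big(\mathcal F_h(v_h)-\mathcal F(v)+o(1)\big).$$
By the homogeneity and nonnegativity of $\tau$, we conclude that $\liminf\mathcal F_h(v_h)\ge\mathcal F(v)+\tau(t)$.

**Step 2 (limsup).** Let $z$ be a competitor for $\tau(t)$. Fix $x_0\in\Omega$ and $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$. Put
$$z_h(x)=\rho\,z\big((x-x_0)/\rho\big),\qquad\rho^3=h^2.$$
Since $z\in L^6$ and $\nabla z\in L^2$, we have $\|\nabla(\zeta z_h-z_h)\|_2=o(h)$ and $Z_h:=h^{-1}\nabla(\zeta z_h)\rightharpoonup0$. As $z_h$ satisfies the constraint, (4.1) shows that $\Phi(I+hZ_h)$ is negligible.

Set $u_h=hv+\zeta z_h$. By (5.5), $\Phi(I+\nabla u_h)$ is negligible. By (5.4),
$$\int_\Omega N(\nabla u_h)=o(h^2),\qquad h^{-2}\int_\Omega W(I+\nabla u_h)\to\mathcal F(v)+\int_{\mathbb R^3}W(I+\nabla z).$$
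Lemma 4.2(ii) on $\Omega$ makes the constraint exact without changing this limit. Dividing by $h$ and taking the infimum over $z$ gives the upper bound.

Finally, $\|\Phi(I+h\nabla v)\|_1\le Ch^2$. Lemma 4.2(i), applied to $hv$, therefore shows that the Γ-limit is finite on $X$. ∎

### Proof of Theorem 2.3

The lower bound is contained in Theorem 2.1. The sequences of Lemma 4.3 satisfy $\mathcal F_h(v_h)\to\mathcal F(v)$. Density and the lower semicontinuity of $\mathcal F_+$ then give the upper bound.

For an isotropic scalar constraint, the line $\mathbb R\sigma$ is invariant under conjugation by $SO(3)$, so $\sigma$ is a multiple of $I$.

The surjectivity condition in (ii) is clear for $m=1$. For $m=2$, write $AH=(\sigma_1:H,\sigma_2:H)$. If the condition fails, then $\sigma_1n$ and $\sigma_2n$ are dependent for all $n$. The two matrices are then proportional or have the same one-dimensional range. By symmetry they are proportional in either case, which contradicts the surjectivity of $A$. ∎

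### Proof of Corollary 2.4

By Lemma 5.1, Poincaré's inequality and comparison with $v=0$, almost minimizers are bounded in $W^{1,p}$. Since $\mathcal L$ is weakly continuous, the convergence statements follow from Γ-convergence.

By Theorem 2.1, the left side of (2.2) is at least $\mathcal F(v)+c\mathcal D(v)-\mathcal L(v)$ for some $v\in X$. If $\mathcal D(v_f)>0$, this exceeds $\min(\mathcal F-\mathcal L)$, whether or not $v=v_f$.

The continuous linear map $f\mapsto v_f$ has dense range in $X$. Indeed, a field orthogonal to that range in the energy inner product is orthogonal to every $f$. If $\mathcal D\not\equiv0$, there is therefore $\lambda\in\Sigma$ for which $f\mapsto\int\lambda\cdot Q(\nabla v_f)$ is a nonzero continuous quadratic form. Its zero set is closed and nowhere dense, and $\mathcal D(v_f)>0$ outside it. ∎

### Proof of Corollary 2.5

Constants are self-stresses when $\Gamma=\partial\Omega$. The first assertion thus follows from Lemma 3.4 and Corollary 2.4.

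For $\det F=1$, compactly supported smooth solenoidal fields are dense in $X$, and their flows give recovery sequences as in [MP]. For $|F^{-T}e|=1$, the boundary condition gives $X=\{v\in H^1_0:v\cdot e=0\}$. Compactly supported smooth fields are dense in this space. They satisfy $(I+h\nabla v)^Te=e$, so each is its own recovery sequence. ∎
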